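\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathbb{A}}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{The Dirichlet problem at infinity, with possibly infinite data, for
graphs of mean curvature $1/2$ over the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Jenkins and Serrin \cite{JS} showed that flux inequalities decide whether a
bounded plane domain carries a minimal graph with given boundary values, some of
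which may be infinite. Spruck \cite{Sp} did the same for constant mean curvature.
Over the hyperbolic plane $\HH^2$, data can also be prescribed at infinity
\cite{NR,CR}. Mazet, Rodr\'iguez and Rosenberg \cite{MRR} solved this problem for
minimal graphs over domains with arcs in $\partial_\infty\HH^2$, and discovered
that the solution need not be unique. Unbounded domains with mean curvature
$0<H<1/2$ are studied in \cite{FoM}.

The largest constant mean curvature of an entire graph in $\HH^2\times\R$ is
$1/2$, and this critical case behaves differently. The first example is
$u=2\cosh(r/2)$, where $r$ is the distance to a point. The second is the
hyperbolic cosine of the distance to a geodesic (see the appendix of \cite{MRR}).
Hauswirth, Rosenberg and Spruck \cite{HRS} proved that every complete multigraph
with $H=1/2$ is an entire graph. Fern\'andez and Mira \cite{FM1,FM2} parametrized
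these graphs by holomorphic quadratic differentials, but that description does
not say how a graph behaves at infinity.

Ends which grow like the rotational ones were constructed in \cite{ENS}. The
closest work to ours is due to Cartier and Hauswirth \cite{CH}. They studied
graphs whose horizontal distance to the first example has a $C^{2,\alpha}$ limit
at infinity, and deformed this limit by the implicit function theorem.
Prescribing it amounts to prescribing
\[
f(\theta)=\lim_{r\to\infty}e^{-r/2}u(r,\theta).
\]

Here we solve this Dirichlet problem completely. We prove that the limit $f$
exists almost everywhere in $(0,+\infty]$ for every graph with $H=1/2$ defined
near an arc of $\partial_\infty\HH^2$, with no assumption on its growth
(Theorem~\ref{th:fatou}). A measurable function $f$ with values in $(0,+\infty]$
comes from an entire graph if and only if
\begin{equation}\label{cond}
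\int_0^{2\pi}\frac{d\theta}{f(\theta)^2}\le 2\pi .
\end{equation}
The graph is unique up to vertical translation exactly when equality holds.
Otherwise the solutions are parametrized by the singular measures which carry the
missing mass (Theorem~\ref{th:meas}). Theorem~\ref{th:cont} gives the
corresponding answer for continuous data assumed continuously. We also determine,
up to a bounded factor, the slope of an arbitrary entire graph at every point
(Theorem~\ref{th:grad}). All these results hold in
$\widetilde{\mathrm{PSL}}_2(\R)$ as well.

The proofs start from the flux. The length of an arc of a large circle exceeds
the flux across it, and this excess converges to a measure $\mu$ on
$\partial_\infty\HH^2$. Lee's duality \cite{Lee,LM} turns the graph into a
spacelike surface in anti-de Sitter space, and $\mu$ encodes its boundary curve.
The fact that $\mu$ classifies entire graphs (Theorem~\ref{th:class}) is
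therefore a reformulation of the known solution of the asymptotic Plateau problem
in that space \cite{BS,Tam,LTW,Tre}.

The new step is to recover the height of the graph from $\mu$: we show that
$f^{-2}$ is the density of $\mu$. For this we rescale with isometries of anti-de
Sitter space, as is done in \cite{BS} for another purpose. These isometries do
not come from $\HH^2\times\R$, and we keep track of how they change the slope.
Degenerate limits are handled with divergence lines \cite{Maz,MRR}. Our existence
theorems concern entire graphs; we do not treat boundary arcs inside $\HH^2$.

\section{Preliminaries}

We use the disk model $(\HH^2,g)$, with $z=\tanh(r/2)e^{i\theta}$. The form
$\omega=(\cosh r-1)d\theta$ is a primitive of the area form. Fix $\tau\in\R$ and
let $\E_\tau$ be $\HH^2\times\R$ with the metric $g+(dh-2\tau\omega)^2$. This is
the Riemannian product when $\tau=0$, and $\widetilde{\mathrm{PSL}}_2(\R)$
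otherwise. We put $c_\tau=\sqrt{1+4\tau^2}$.

Given a function $u$ on a domain of $\HH^2$, let $G_u$ be the vector field dual
to $du-2\tau\omega$, and set $W_u=\sqrt{1+|G_u|^2}$ and $X_u=G_u/W_u$. The graph
of $u$ has mean curvature $1/2$ for the upward normal when
\[
\dv X_u=1 .
\]
We then call $u$ a \emph{solution}. Writing $X^r=\langle X,\partial_r\rangle$, we
have
\begin{equation}\label{ur}
\partial_ru=W_uX_u^r .
\end{equation}
The rotational solution $u_*$ is given by $X^r=\tanh(r/2)$, and
\begin{equation}\label{rot}
W_{u_*}=\cosh(r/2)\sqrt{1+4\tau^2\tanh^2(r/2)}\sim\tfrac12c_\tau e^{r/2}.
\end{equation}
For $\xi\in\partial_\infty\HH^2$, let $Y_\xi$ be the unit vector field pointing
away from $\xi$. It is the gradient of $\log\big(|z-\xi|^2/(1-|z|^2)\big)$, and
$\dv Y_\xi=1$.

\begin{theorem}[Compactness theorem]\label{th:comp}\mbox{}
\begin{itemize}
\item[(i)] The fields $X_u$ of all solutions on a domain $\Omega$ are uniformly
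Lipschitz on each compact subset of $\Omega$.
\item[(ii)] Let $u_k$ be entire solutions with $X_{u_k}\to X$ on compact sets.
Then either $X=X_u$ for an entire solution $u$, or $X=Y_\xi$ along a complete
horocycle centered at some point $\xi$.
\end{itemize}
\end{theorem}

\begin{proof}
The function $\nu=1/W_u$ is a positive Jacobi function, so the graph is stable.
By \cite{RST}, a stable surface of constant mean curvature in $\E_\tau$ has
second fundamental form bounded in terms of $\tau$ and the distance to its
boundary. The Harnack inequality and Schauder estimates for the Jacobi equation
then give $|\nabla\nu|\le C\nu$ on the graph, over a compact subset of $\Omega$.

The vertical translates of the graph form a foliation whose upward unit normal
$N$ satisfies $\overline\nabla_NN=-\nabla\nu/\nu$. Hence $|\overline\nabla N|$ is
bounded. Since $N$ projects to $-X_u$, this proves (i).

If $|X|<1$ everywhere in (ii), the gradients of the $u_k$ are locally bounded,
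and $u_k-u_k(0)$ converges to a solution. Suppose $|X(z)|=1$. Translate the
graphs so that they contain $(z,0)$. Their curvature is uniformly bounded, so a
subsequence has a complete pointed limit with $H=1/2$. On this limit $\nu\ge0$
and $\nu$ vanishes at a point, so $\nu\equiv0$. The limit is thus the vertical
cylinder over a horocycle, with $N$ pointing into the horodisk. This gives
$X=Y_\xi$ along the horocycle.
\end{proof}

We say that a vector field $X$ is \emph{admissible} if it is continuous,
$|X|\le1$, and $\dv X=1$ weakly. Let $X^*$ be the contraction of $X$ with the
area form; its integral along an arc is the flux of $X$. On a simply connected
domain, the \emph{conjugate function} $\psi$ is defined up to a constant by
\begin{equation}\label{conj}
2\,d\psi=\omega-X^* .
\end{equation}
For example, the conjugate function of $Y_\xi$ is $-\arg(1-z/\xi)$.

Let $\A$ be $\HH^2\times\R$ with the Lorentzian metric $g_\A=g-(2dt-\omega)^2$.
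The lines $\{z\}\times\R$ are timelike; we call them \emph{fibers}. The
\emph{conjugate surface} of $X$ is $S=\{t=\psi(z)\}\subset\A$. Its tangent plane
is the kernel of $\lambda=2dt-\omega+X^*$, and
\begin{equation}\label{lambda}
\lambda(\partial_t)=2,\qquad g_\A(\lambda,\lambda)=|X|^2-1 .
\end{equation}
A \emph{$\tau$-surface} will be a smooth spacelike surface in $\A$ whose future
unit normal has divergence $-2\tau$. The next lemma is a case of Lee's duality
\cite{Lee}; we verify it in Appendix~\ref{app}.

\begin{lemma}[Duality lemma]\label{lem:dual}
An admissible field on a simply connected domain is the field $X_u$ of a solution
if and only if its conjugate surface is a $\tau$-surface.
\end{lemma}

The space $\A$ is the universal cover of anti-de Sitter space. In the coordinates
$(w,t)$, where $w=ze^{it}=\sin\sigma\,e^{i\vartheta}$, we have (see
Appendix~\ref{app})
\begin{equation}\label{static}
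g_\A=\frac{4}{\cos^2\sigma}\big(d\sigma^2+\sin^2\sigma\,d\vartheta^2-dt^2\big).
\end{equation}
So we regard the disk $\{|w|\le1\}$ as a closed hemisphere, with spherical
distance $d$, and put $\overline\A=\{|w|\le1\}\times\R$. Two points of $\A$ are
joined by a timelike curve exactly when $|t-t'|>d(w,w')$. A graph $t=T(w)$ is
spacelike when the spherical gradient satisfies $|\nabla T|<1$. On the boundary
cylinder $\{|w|=1\}$ we use the coordinates
\[
\theta=\vartheta-t,\qquad\varphi=\vartheta+t .
\]

\begin{lemma}[Maximum principle]\label{lem:max}
Let $T_1,T_2$ be continuous on the closure of a domain $D$ of the open
hemisphere, and suppose their graphs over $D$ are $\tau$-surfaces. If
$T_1\le T_2$ on $\partial D$, then $T_1\le T_2$ in $D$.
\end{lemma}

\begin{proof}
The metric \eqref{static} does not depend on $t$. Hence $T_1-T_2$ solves a linear
elliptic equation with no term of order zero.
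\end{proof}

\begin{lemma}\label{lem:rigid}
Let $T$ be $1$-Lipschitz on the closed hemisphere. If $T(-e)=T(e)+\pi$ for a
point $e$ of the equator, then $T=T(e)+d(e,\cdot)$.
\end{lemma}

\begin{proof}
Every $w$ satisfies $d(e,w)+d(w,-e)=\pi$.
\end{proof}

\section{The flux at infinity}

The \emph{completed graph} of a non-decreasing function is its graph together
with the vertical segments at the jumps.

\begin{lemma}[Boundary curve lemma]\label{lem:bdry}\mbox{}
\begin{itemize}
\item[(i)] Let $X$ be admissible on a sector $\{r>R,\ \theta\in I\}$, with $I$ an
open interval. There is a non-decreasing function $\varphi$ on $I$ such that the
cluster values of $\theta+2\psi$, as $(r,\theta)\to(\infty,\theta_0)$, lie in
$[\varphi(\theta_0^-),\varphi(\theta_0^+)]$. Let $\Lambda$ be the completed graph
of $\varphi$, seen in the boundary cylinder. Near each point of $\Lambda$, the
closure of $S$ is a Lipschitz graph $t=T(w)$ with $|\nabla T|\le1$ and with
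boundary $\Lambda$.
\item[(ii)] If $X$ is admissible on $\HH^2$, the closure of $S$ is the graph of a
$1$-Lipschitz function $T$ on the closed hemisphere. Conversely, a spacelike
graph over the open hemisphere is an entire graph $t=\psi(z)$.
\end{itemize}
\end{lemma}

\begin{proof}
The metric induced on $S$ is $g-(X^*)^2\ge0$. By \eqref{static},
$|\psi_\theta|\le|1+\psi_\theta|$, so $\vartheta=\theta+\psi$ satisfies
$\vartheta_\theta\ge1/2$. Thus $(\sigma,\vartheta)$ are coordinates on $S$, and
$t=T(\sigma,\vartheta)$ with $|\nabla T|\le1$.

Along a curve $\vartheta=\text{constant}$ we have
$|d\theta/d\sigma|=|T_\sigma|\le1$. Take compact intervals
$J\subset\operatorname{int}J'\subset J'\subset I$, and $\sigma_0$ close to
$\pi/2$. The curves $\vartheta=\text{constant}$ which start on
$\{\sigma=\sigma_0,\ \theta\in J'\}$ remain in the sector and cover
$\{\sigma\ge\sigma_0,\ \theta\in J\}$. They fill a rectangle in the coordinates
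$(\sigma,\vartheta)$, on which $T$ is Lipschitz. So $T$ extends to
$\sigma=\pi/2$. There both $\vartheta-T$ and $\vartheta+T$ are non-decreasing in
$\vartheta$, and (i) follows.

In (ii), the map $z\mapsto ze^{i\psi(z)}$ preserves each circle centered at $0$
and has degree one and positive derivative on it. It is therefore a
diffeomorphism of the disk. So $T$ is defined on the hemisphere, which is convex.
For the converse, apply the same argument to $w\mapsto we^{-iT(w)}$, using
$|T_\vartheta|\le\sin\sigma<1$.
\end{proof}

\begin{definition}
{\rm We call $\varphi$ the \emph{boundary function} of $S$, and $\mu=d\varphi$
the \emph{measure at infinity} of $X$. When $X=X_u$ we denote it by $\mu_u$.}
\end{definition}

On a circle centered at $0$, \eqref{conj} gives
$(1-X^r)\sinh r\,d\theta=(1-e^{-r})d\theta+2d\psi$. So, in the weak sense,
\[
\mu=\lim_{r\to\infty}\,(1-X^r)\sinh r\,d\theta .
\]
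For a field defined on all of $\HH^2$ we have
$\varphi(\theta+2\pi)=\varphi(\theta)+2\pi$, and $\mu$ has mass $2\pi$. The
measure of $u_*$ is $d\theta$, and that of $Y_\xi$ is $2\pi\delta_\xi$.

\begin{theorem}\label{th:class}
Let $\mathcal G$ consist of the fields $X_u$ of entire solutions together with
the fields $Y_\xi$. The measure at infinity is a bijection from $\mathcal G$ onto
the non-negative measures of mass $2\pi$ on $\partial_\infty\HH^2$. Thus entire
solutions, up to additive constants, correspond to those measures which are not
Dirac masses.

Moreover, if the boundary functions of a sequence in $\mathcal G$ converge almost
everywhere to $\varphi$, then $\psi_k\to\psi$ in $C^1$ on compact sets and
$T_k\to T$ uniformly, where $\psi$ and $T$ have boundary function $\varphi$.
\end{theorem}

\begin{proof}
Suppose an admissible field on $\HH^2$ has measure $2\pi\delta_\xi$. Along the
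jump of $\varphi$, both $\vartheta$ and $t$ increase by $\pi$. By
Lemma~\ref{lem:rigid}, $T$ is determined by $\varphi$, so the field is $Y_\xi$.
If two entire solutions have the same measure, we may add a constant to one
conjugate function so that the boundary curves agree. The conjugate surfaces then
coincide by Lemma~\ref{lem:max}. This proves injectivity.

Next we show that $\mathcal G$ is compact for uniform convergence on compact
sets. By Theorem~\ref{th:comp}, we need only consider an admissible limit $X$
which equals $Y_\xi$ along a horocycle centered at $\xi$. On this horocycle
$\psi+\arg(1-z/\xi)$ is constant, so the limits of $\psi$ at its two ends differ
by $\pi$. Then $\varphi$ jumps by $2\pi$ at $\xi$, and $X=Y_\xi$ everywhere.

If $X_k\to X$ in $\mathcal G$ and $\psi_k(0)$ converges, the $1$-Lipschitz
functions $T_k$ converge uniformly on the closed hemisphere. So the boundary
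functions converge almost everywhere and the measures converge weakly. The last
statement of the theorem follows from this, compactness and injectivity. The set
of measures obtained is also closed.

It remains to obtain the measures with smooth positive density, which are dense.
We use the following theorem, due to Bonsante and Schlenker \cite{BS} for zero
mean curvature and to Tamburelli \cite{Tam} in general: the graph of a
quasisymmetric homeomorphism of the circle bounds an entire spacelike graph in
$\A$ with any prescribed constant mean curvature. Applied to the diffeomorphism
$\varphi$, it gives a solution by Lemmas~\ref{lem:bdry} and~\ref{lem:dual}.
\end{proof}

\section{Boundary values}

\subsection{Rescaling the conjugate surface}

Put $\alpha=\cosh(r/2)e^{it}$, $\beta=z\alpha$, and
\[
A=\alpha+\beta=A_1+iA_2,\qquad B=\alpha-\beta=B_1+iB_2 .
\]
Then $\A$ covers the quadric $|\alpha|^2-|\beta|^2=A_1B_1+A_2B_2=1$, and
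$g_\A=4(|d\beta|^2-|d\alpha|^2)$. For $a,b>0$, the linear map
\[
(A_1,A_2,B_1,B_2)\longmapsto
\Big(\sqrt{ab}\,A_1,\ \sqrt{\tfrac ab}\,A_2,\ \tfrac1{\sqrt{ab}}\,B_1,\
\sqrt{\tfrac ba}\,B_2\Big)
\]
preserves this quadric. We lift it to an isometry $\Phi_{a,b}$ of $\A$, depending
continuously on $(a,b)$, with $\Phi_{1,1}$ the identity.

Since $(\alpha,\beta)$ is a positive multiple of $(e^{it},w)$, the map
$\Phi_{a,b}$ extends to a homeomorphism of $\overline\A$. On the boundary,
$(A,B)$ is proportional to $e^{i\varphi/2}(\cos\frac\theta2,-i\sin\frac\theta2)$.
Therefore
\begin{equation}\label{Ma}
\Phi_{a,b}(\theta,\varphi)=(M_a\theta,M_b\varphi),\qquad
\tan\frac{M_a\theta}2=\frac1a\tan\frac\theta2 ,
\end{equation}
where $M_a$ is the increasing homeomorphism of $\R$ which fixes $\pi\Z$. As
$a\to0$, $M_a$ tends to $\pi$ on $(0,2\pi)$ and $M_a^{-1}$ tends to $0$ on
$(-\pi,\pi)$.

If $S$ is the conjugate surface of an entire solution, so is $\Phi_{a,b}(S)$.
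Indeed, the preimage of a line $w=\text{constant}$ is a timelike curve on which
$t$ goes from $-\infty$ to $+\infty$, so it crosses $S$ exactly once. The new
boundary function is $M_b\circ\varphi\circ M_a^{-1}$.

In general $\Phi_{a,b}$ does not preserve the fibers, and so it changes $W$. We
measure this change with the null curve
\[
\gamma(q):\quad(A,B)=(1+iq,1),\qquad q\in\R,
\]
lifted through $(z,t)=(0,0)$. Its endpoints are
$(\theta,\varphi)=(0,\pm\pi)$.

\begin{lemma}[Rescaling lemma]\label{lem:scale}
Let $0<a_k\le1$ and $b_k\to0$. Let $z_k$ be the point with $\theta=0$ and
$e^{-r}=a_kb_k$, and let $u_k$ be a solution defined at $z_k$, with conjugate
surface $S_k$. Assume that:
\begin{itemize}
\item $\Phi_{a_k,b_k}(S_k)$ contains a graph $t=\tilde\psi_k(z)$, and these
graphs lie over disks which exhaust $\HH^2$;
\item $\tilde\psi_k$ converges on compact sets to the conjugate function of an
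admissible field $X$;
\item $\gamma$ crosses the conjugate surface of $X$ transversally at a point $p$.
\end{itemize}
Then $X^r_{u_k}(z_k)\to1$, and
\[
b_kW_{u_k}(z_k)\longrightarrow
\frac{\lambda(\gamma')}{2\sqrt{1-|X|^2}}\,(p)\in(0,+\infty],
\]
where $\lambda$ is the form associated to $X$.
\end{lemma}

\begin{proof}
We omit the index $k$ and write $\Phi=\Phi_{a,b}$. By Lemma~\ref{lem:dual},
$\tilde\psi$ is conjugate to a solution; let $\tilde\lambda$ and $\tilde W$ refer
to that solution. By Theorem~\ref{th:comp}(i), the convergence of $\tilde\psi$ is
$C^1$.

The fiber over $z_k$ is $(A,B)=(e^{r/2}e^{it},e^{-r/2}e^{it})$. Its image under
$\Phi$ is
\[
(A,B)=\big(\cos t+ib^{-1}\sin t,\ \cos t+ib\sin t\big).
\]
In the parameter $q=t/b$, this curve converges smoothly to $\gamma$ on compact
sets. So it meets the graph of $\tilde\psi$ at a point which tends to $p$, and
where $t=O(b)$. That point is the image of the point of $S_k$ over $z_k$.

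At the latter point, $\Phi^*\tilde\lambda=\kappa\lambda_k$ for some $\kappa>0$,
where $\lambda_k$ is the form of $S_k$. By \eqref{lambda},
\[
2\kappa=\tilde\lambda(\Phi_*\partial_t),\qquad W_{u_k}(z_k)=\kappa\tilde W .
\]
Since $b\,\Phi_*\partial_t\to\gamma'$, we get $2b\kappa\to\lambda(\gamma')$,
which is positive by transversality. This gives the limit of $bW$.

Now consider the coordinate field $\partial_\theta$ of $(r,\theta,t)$. It has
components $(i\beta,-i\beta)$ in the variables $(A,B)$, where
$\beta=\sinh(r/2)e^{it}$. As $\sinh(r/2)\le(ab)^{-1/2}$ and $t=O(b)$, we find
$\Phi_*\partial_\theta=O(1/a+1/b)$. Hence
\[
X^r_{u_k}\sinh r-(\cosh r-1)=\lambda_k(\partial_\theta)
=\kappa^{-1}\tilde\lambda(\Phi_*\partial_\theta)=O(b/a+1).
\]
Multiplying by $e^{-r}=ab$ gives $X^r_{u_k}(z_k)\to1$.
\end{proof}

Two limit surfaces will occur repeatedly.
\begin{itemize}
\item Let $S_*$ be the conjugate surface of $u_*$ with boundary function
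$\varphi=\theta$. It is spacelike and separates the endpoints of $\gamma$, so
$\gamma$ crosses it transversally. By Theorem~\ref{th:class},
$\Phi_{a,a}(S_*)=S_*$. Applying the lemma to $u_*$ itself and using \eqref{rot},
we see that the limit for $S_*$ is $c_\tau/2$.
\item Let $S_0=\{t=-\arg(1+z)\}$ be the conjugate surface of $Y_{-1}$ with
$\varphi=0$ on $(-\pi,\pi)$. It is given by $A_2=0$, so $\gamma$ crosses it
transversally at $q=0$. The limit for $S_0$ is $+\infty$.
\end{itemize}

\subsection{A Fatou theorem}

\begin{theorem}\label{th:fatou}
Let $u$ be a solution on a sector $\{r>R,\ \theta\in I\}$. If its boundary
function has a finite derivative $\rho$ at $\theta_0\in I$, then
\[
\lim_{r\to\infty}e^{-r/2}u(r,\theta_0)=\frac{c_\tau}{\sqrt\rho}\in(0,+\infty].
\]
In particular, this holds for almost every $\theta_0$, with $\rho$ the density of
the absolutely continuous part of $\mu_u$.
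\end{theorem}

\begin{proof}
We may assume $\theta_0=0$ and $\varphi(0)=0$. By Lemma~\ref{lem:bdry}, the
conjugate surface contains the graph $S'$ of a $1$-Lipschitz function $T$ over a
small half-disk $D=\{d(w,1)<\eta\}$, with $T(1)=0$. Let $\Lambda'$ be its
boundary arc at infinity. It lies in the square $|\theta|,|\varphi|<\pi$. Since
$\varphi$ is continuous at $0$, we have $\theta\ne0$ at both ends of $\Lambda'$.

Take any sequence $r_k\to\infty$, and define
\[
\begin{array}{llll}
a_k=\rho^{-1/2}e^{-r_k/2},& b_k=\rho^{1/2}e^{-r_k/2},& S_\infty=S_*,&
\text{if }\rho>0,\\[2pt]
a_k=e^{-r_k/2},& b_k=e^{-r_k/2},& S_\infty=S_0,&\text{if }\rho=0.
\end{array}
\]
Write $\Phi_k=\Phi_{a_k,b_k}$. By \eqref{Ma}, the monotone arcs
$\Phi_k(\Lambda')$ stay in the square. Over $(-\pi,\pi)$ they converge to
$\varphi=\theta$ if $\rho>0$, and to $\varphi=0$ if $\rho=0$.

Let $P=\{|t|<d(w,-1)\}\subset\A$. This is a component of $\{A_1>0\}$, and it
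contains $S_*$ and $S_0$. The formula for $\Phi_k$ shows that $\Phi_k^{-1}$
converges to the point $(w,t)=(1,0)$ uniformly on compact subsets of $P$.

\begin{claim}\label{cl}
Let $K\subset P$ be a compact set strictly above (resp.\ below) $S_\infty$. For
large $k$, the set $\Phi_k^{-1}(K)$ lies strictly above (resp.\ below) $S'$.
\end{claim}

Let us admit the claim for the moment. Write $S_\infty=\{t=\psi_\infty(z)\}$, and
fix a compact disk in $\HH^2$ and a small $\delta>0$. For $z$ in this disk,
consider the segment $|t-\psi_\infty(z)|\le\delta$ of the fiber over $z$. For
large $k$, its preimage under $\Phi_k$ is a timelike curve in $D\times\R$ going
from below $S'$ to above $S'$. So it crosses $S'$ exactly once, transversally.

Hence $\Phi_k(S')$ contains graphs which converge to $\psi_\infty$ on compact
sets, and Lemma~\ref{lem:scale} applies. Since $r_k$ was arbitrary, \eqref{ur}
gives
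\[
\lim_{r\to\infty}e^{-r/2}\,\partial_ru(r,0)=\frac{c_\tau}{2\sqrt\rho}.
\]
The theorem follows by integration. It remains to prove Claim~\ref{cl}.

\medskip\noindent\textbf{First case: $\rho>0$.}
Write $S_*=\{t=T_*(w)\}$; the function $T_*$ vanishes on the equator. Choose
$\delta\in(0,\pi/2)$ so that $|t-T_*|>\delta$ on $K$. The preimages under
$\Phi_k$ of the graphs of $T_*\pm\delta$ are $\tau$-surfaces $t=T_k^\pm(w)$, with
boundary functions $M_{b_k}^{-1}(M_{a_k}\theta\pm2\delta)$. These functions
converge to step functions with a jump of $2\pi$ at $\theta=0$: from $0$ to
$2\pi$ for the sign $+$, and from $-2\pi$ to $0$ for the sign $-$. By
Theorem~\ref{th:class} and Lemma~\ref{lem:rigid},
\[
T_k^\pm\longrightarrow\pm d(\cdot,1)\quad\text{uniformly.}
\]

On the closed half-circle $\{d(w,1)=\eta\}$ we have $|T|<\eta$. At interior
points this holds because $S'$ is spacelike. At the two ends it holds because
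$\theta$ and $\varphi$ are non-zero and have the same sign; here we use $\rho>0$.
So $T_k^-<T<T_k^+$ on the half-circle for large $k$.

By monotonicity, $\Phi_k(\Lambda')$ converges uniformly to the diagonal of the
square, where $t=0$. Thus $|t|<\delta$ on $\Phi_k(\Lambda')$ for large $k$, which
says that $T_k^-<T<T_k^+$ on the rest of $\partial D$. By Lemma~\ref{lem:max},
$T_k^-\le T\le T_k^+$ in $D$. This proves the claim.

\medskip\noindent\textbf{Second case: $\rho=0$.}
The surface $S_0$ is $t=d(w,i)-\pi/2$. The point $(w,t)=(i,-\pi/2)$ has
$(\theta,\varphi)=(\pi,0)$, so it is a limit of points $p_k\in\Phi_k(S')$. If $K$
is strictly above $S_0$, it lies in the timelike future of $p_k$ for large $k$.
Then $\Phi_k^{-1}(K)\subset D\times\R$ lies in the timelike future of a point of
$S'$. As $T$ is $1$-Lipschitz, it lies above $S'$. If $K$ is below $S_0$, we use
the point $(-i,\pi/2)$ in the same way.
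\end{proof}

\begin{remark}
Theorem~\ref{th:fatou} applies to every end which is the graph of a solution
outside a compact set. No relation to a rotational end has to be assumed.
\end{remark}

\subsection{The slope of an entire graph}

Given an entire solution $u$ and a point $z=(r,\theta)$, define
\[
m(z)=\inf_{0<\varepsilon\le1}\ \max\Big\{
\mu_u\big([\theta-\varepsilon,\theta+\varepsilon]\big),\
\frac{e^{-r}}{\varepsilon}\Big\}.
\]

\begin{theorem}[Gradient estimate]\label{th:grad}
For every entire solution $u$ there is a constant $C>0$ such that
\[
\frac{1}{C\,m(z)}\le W_u(z)\le\frac{C}{m(z)}\qquad\text{for all }z\in\HH^2 .
\]
\end{theorem}

\begin{proof}
We have $e^{-r}\le m\le2\pi$. So it suffices to show that every divergent
sequence $z_k=(r_k,\theta_k)$ has a subsequence on which $mW_u$ stays between
positive constants. We pass to subsequences freely.

Rotate $u$ so that $\theta_k=0$. Call $\mu_k$ the rotated measure, and choose its
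boundary function $\varphi_k$ so that the boundary curve contains $(0,0)$. Put
\[
a_k=\sup\big\{\varepsilon\in(0,1]:\
\varepsilon\,\mu_k([-\varepsilon,\varepsilon])\le e^{-r_k}\big\},
\qquad b_k=e^{-r_k}/a_k .
\]
Then $b_k=m(z_k)$, and
\begin{equation}\label{ab}
\mu_k\big((-a_k,a_k)\big)\le b_k,\qquad
\mu_k\big([-a_k,a_k]\big)\ge b_k\quad\text{if }a_k<1 .
\end{equation}
Since $\mu_u$ is not a Dirac mass, there is $c>0$ such that all sufficiently
short intervals have mass at most $2\pi-c$.

\medskip\noindent\textbf{First case: $b_k\ge b>0$.}
The map $\Phi_{e^{-r_k},1}$ is complex linear, so it preserves $\partial_t$. It
sends the fiber over $z_k$ to the fiber over $0$. By \eqref{lambda}, the
transformed solutions satisfy $\tilde W_k(0)=W_u(z_k)$. We have
$a_k\le e^{-r_k}/b$. By \eqref{Ma} and \eqref{ab}, a limit of the transformed
measures gives $(-\pi,\pi)$ a mass between $b$ and $2\pi-c$. This limit is not a
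Dirac mass, so $\tilde W_k(0)$ is bounded by Theorem~\ref{th:class}. It is also
at least $1$.

\medskip\noindent\textbf{Second case: $b_k\to0$.}
The monotone functions $M_{b_k}\circ\varphi_k\circ M_{a_k}^{-1}$ converge almost
everywhere to a function $\tilde\varphi$, whose completed graph contains $(0,0)$.
By the first inequality in \eqref{ab}, $|\tilde\varphi|\le2\arctan\frac12$ near
$0$. So this graph separates the endpoints of $\gamma$.

Suppose $d\tilde\varphi$ is a Dirac mass. Then $\tilde\varphi$ takes its values
in $2\pi\Z$. If $a_k$ has a positive limit, a limit of the $\varphi_k$ also takes
its values in $2\pi\Z$, so $\mu_u$ is a Dirac mass. This is impossible.

If $a_k\to0$, then $|\varphi_k(M_{a_k}^{-1}\theta)|\le2\pi-c$ for fixed
$\theta\in(-\pi,\pi)$ and large $k$. Hence $|\tilde\varphi|\le\pi$ on
$(-\pi,\pi)$, and so $\tilde\varphi=0$ there. But \eqref{ab} shows that one of
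the numbers $|\varphi_k(\pm2a_k)|$ is at least $b_k/2$. Thus
$|\tilde\varphi|\ge2\arctan\frac14$ on $(\pi/2,\pi)$ or on $(-\pi,-\pi/2)$, a
contradiction.

By Theorem~\ref{th:class}, the rescaled surfaces therefore converge to a
spacelike surface, which $\gamma$ crosses transversally. Lemma~\ref{lem:scale}
shows that $b_kW_u(z_k)$ has a finite positive limit.
\end{proof}

\begin{remark}\mbox{}
\begin{enumerate}
\item Every entire solution satisfies $W_u\le Ce^r$ and $|u|\le Ce^r$. The slope
has exactly this order in the directions outside the support of $\mu_u$.
\item If $\mu_u([\theta-\varepsilon,\theta+\varepsilon])$ is comparable to
$\varepsilon^s$, then $W_u(r,\theta)$ is comparable to $e^{rs/(1+s)}$. So every
exponential rate between $0$ and $1$ occurs.
\end{enumerate}
\end{remark}

\begin{proposition}\label{prop:cont}
Let $u$ be an entire solution and $\xi\in\partial_\infty\HH^2$.
\begin{itemize}
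\item[(i)] If $\mu_u=\rho\,d\theta$ near $\xi$, with $\rho$ finite and
continuous, then $e^{-r/2}u\to c_\tau\rho(\xi)^{-1/2}$ as $z\to\xi$.
\item[(ii)] If $\mu_u(I)/|I|\to\infty$ as an interval $I$ centered at $\xi$
shrinks to $\xi$, then $e^{-r/2}u\to0$ along the ray ending at $\xi$.
\item[(iii)] If $\mu_u(I)/|I|\to\infty$ as an arbitrary interval $I$ tends to
$\xi$, then $e^{-r/2}u\to0$ as $z\to\xi$.
\end{itemize}
\end{proposition}

\begin{proof}
For (i), let $z_k=(r_k,\theta_k)\to\xi$. Rotate so that $\theta_k=0$, and
normalize $\varphi_k(0)=0$. Choose $a_k,b_k$ as in the proof of
Theorem~\ref{th:fatou}, using the number $\rho(\xi)$. On $(-\pi,\pi)$, the
functions $M_{b_k}\circ\varphi_k\circ M_{a_k}^{-1}$ converge to $\theta$ if
$\rho(\xi)>0$, and to $0$ otherwise. By Theorem~\ref{th:class}, the rescaled
surfaces converge to $S_*$ or $S_0$. Lemma~\ref{lem:scale} then shows that
$e^{-r/2}\partial_ru\to\frac12c_\tau\rho(\xi)^{-1/2}$ as $z\to\xi$. We conclude
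by integrating along rays.

For (ii) and (iii), let $I_\varepsilon=[\theta-\varepsilon,\theta+\varepsilon]$.
A maximum is at least a geometric mean, so for every $\varepsilon_0\in(0,1)$,
\[
e^{r/2}m(z)\ge\min\Big\{\inf_{\varepsilon\le\varepsilon_0}
\sqrt{\mu_u(I_\varepsilon)/\varepsilon},\ \
e^{r/2}\mu_u(I_{\varepsilon_0})\Big\}.
\]
Hence $e^{r/2}m\to\infty$ for the approach considered. Since
$|\partial_ru|\le W_u\le C/m$, integration gives the result.
\end{proof}

\section{The Dirichlet problem at infinity}

\subsection{Solving the problem}

Let $f:\partial_\infty\HH^2\to[-\infty,+\infty]$. We say that $u$ \emph{assumes
$f$ almost everywhere} if $e^{-r/2}u(r,\theta)\to c_\tau f(\theta)$ as
$r\to\infty$, for almost every $\theta$. We say that $u$ \emph{assumes $f$
continuously} if $e^{-r/2}u(z)\to c_\tau f(\xi)$ as $z\to\xi$, for every $\xi$.
Solutions are counted up to additive constants. We set
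\[
\Delta(f)=2\pi-\int_0^{2\pi}f^{-2}\,d\theta .
\]

\begin{theorem}\label{th:meas}
Every entire solution assumes some measurable function almost everywhere.

A measurable function $f$ is assumed almost everywhere by an entire solution if
and only if $f>0$ almost everywhere and $\Delta(f)\ge0$. In that case,
$u\mapsto\mu_u-f^{-2}d\theta$ is a bijection from the set of these solutions onto
the non-negative singular measures of mass $\Delta(f)$. When $f=+\infty$ almost
everywhere, the Dirac masses must be removed from the target.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:fatou}, $u$ assumes $f$ almost everywhere exactly when $f>0$
almost everywhere and $f^{-2}d\theta$ is the absolutely continuous part of
$\mu_u$. The statement now follows from Theorem~\ref{th:class}.
\end{proof}

\begin{theorem}\label{th:cont}
Let $f:\partial_\infty\HH^2\to[-\infty,+\infty]$ be continuous, and let
$Z=\{f=0\}$. There is an entire solution which assumes $f$ continuously if and
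only if $f\ge0$ and one of the following holds:
\begin{itemize}
\item $\Delta(f)=0$;
\item $\Delta(f)>0$ and $Z\ne\emptyset$.
\end{itemize}
These solutions correspond bijectively to the non-negative measures on $Z$ of
mass $\Delta(f)$.
\end{theorem}

\begin{proof}
Suppose $u$ assumes $f$ continuously. By Theorem~\ref{th:meas}, $f\ge0$ and
$\mu_u=f^{-2}d\theta+\mu_s$, where $\mu_s$ is singular of mass $\Delta(f)$. A
singular measure is concentrated on the points where its symmetric derivative is
infinite. By Proposition~\ref{prop:cont}(ii), these points belong to $Z$.

Conversely, let $\mu_s$ be a non-negative measure on $Z$ of mass $\Delta(f)$. The
set $Z$ has length zero, because $f^{-2}$ is integrable. The hypotheses exclude
$f\equiv+\infty$, so $f^{-2}d\theta+\mu_s$ is not a Dirac mass. By
Theorem~\ref{th:class}, it is the measure of a unique entire solution $u$. This
solution assumes $f$ continuously, by Proposition~\ref{prop:cont}(i) outside $Z$
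and by Proposition~\ref{prop:cont}(iii) on $Z$.
\end{proof}

In particular, let $f$ be continuous, finite and positive. Then exactly one
constant multiple of $f$ is assumed continuously by an entire solution, and this
solution is unique.

\subsection{The uniqueness problem}

\subsubsection{Maximum principle}

In Theorem~\ref{th:meas}, the solution is unique if and only if $\Delta(f)=0$.
In Theorem~\ref{th:cont}, it is unique if and only if $\Delta(f)=0$ or $Z$ is a
single point. When $\Delta(f)=0$, an inequality between the boundary values is
already enough.

\begin{corollary}
Let $u_1,u_2$ be entire solutions which assume $f_1,f_2$ almost everywhere.
Suppose $\Delta(f_1)=0$ and $f_2\le f_1$ almost everywhere. Then $u_1-u_2$ is
constant.
\end{corollary}

\begin{proof}
We have $\mu_{u_2}\ge f_2^{-2}d\theta\ge f_1^{-2}d\theta=\mu_{u_1}$, and both
measures have mass $2\pi$. So they are equal, and Theorem~\ref{th:class} applies.
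\end{proof}

For instance, let $u$ be an entire graph with $H=1/2$ in $\HH^2\times\R$. If
$\liminf_{r\to\infty}e^{-r/2}u(r,\theta)\le1$ for almost every $\theta$, then $u$
is $2\cosh(r/2)$ plus a constant.

\subsubsection{Examples of non-uniqueness}

Take $f(\theta)=2|\sin\theta|^{1/4}$. This function is finite and continuous on
the whole circle, $\Delta(f)>0$, and $Z=\{0,\pi\}$. The solutions which assume
$f$ continuously form a segment, with measures
\[
f^{-2}d\theta+\Delta(f)\big(s\,\delta_{1}+(1-s)\,\delta_{-1}\big),
\qquad0\le s\le1 .
\]
As in the minimal example of \cite{MRR}, the solutions differ by flux passing
from one ideal point to another. Here Theorem~\ref{th:cont} shows that there are
no other solutions. More generally, continuous data $f\ge0$ with $n\ge1$ zeros
and $\Delta(f)>0$ have a simplex of solutions of dimension $n-1$.

At the other extreme, the solutions which assume $+\infty$ almost everywhere
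correspond to the singular measures of mass $2\pi$ other than Dirac masses. For
$\tau=0$, two atoms of mass $\pi$ give the second example of the introduction.

\appendix
\section{The metric of $\A$ and the duality}\label{app}

Write $s=\sinh(r/2)$ and $c=\cosh(r/2)$. Then $\alpha=ce^{it}$,
$\beta=se^{i\vartheta}$ with $\vartheta=\theta+t$, and $\omega=2s^2d\theta$. We
compute
\begin{align*}
4\big(|d\beta|^2-|d\alpha|^2\big)&=dr^2+4s^2d\vartheta^2-4c^2dt^2\\
&=dr^2+4s^2c^2d\theta^2-(2dt-2s^2d\theta)^2=g_\A .
\end{align*}
Since $\sin\sigma=s/c$, we have $c=1/\cos\sigma$ and $dr=2\,d\sigma/\cos\sigma$.
Substituting in the first line gives \eqref{static}.

We now prove Lemma~\ref{lem:dual}. By \eqref{lambda}, $S$ is spacelike exactly
when $|X|<1$. Assume this, and assume $X$ is smooth. Put $W=(1-|X|^2)^{-1/2}$,
and let $J$ be the rotation by $\pi/2$ in $\HH^2$, so that $X^*$ is dual to $JX$.
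The future unit normal of $S$ is
\[
n=W\big(\tfrac12\partial_t-(JX)^{\rm hor}\big),
\]
where ${\rm hor}$ denotes the lift orthogonal to the fibers. Extend $n$ by
translation along the fibers. Its divergence is then that of its projection,
namely $-\dv(WJX)$. This function, multiplied by the area form, is the exterior
derivative of the $1$-form $\zeta$ dual to $WX$.

Thus $S$ is a $\tau$-surface if and only if $\zeta+2\tau\omega$ is closed. On a
simply connected domain, this means that $WX=G_u$ for some function $u$, that is,
$X=X_u$.

\end{document}
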